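\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}{\mu}
\newcommand{\T}{\mathsf T}
\title{Near-quadratic bounds for killing words\\and matrix mortality without cycle hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
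\vspace{-3em}

\begin{abstract}
A mortal strongly connected unambiguous automaton with $n$ states has a
killing word of length $O(n(n+\tau)\log^3n)$, where $\tau$ is the length of
a word isolating a single state. For every automaton of a bifix code one can
take $\tau=0$. Linear algebra supplies a word with many marked positions, no
two of which lie on one path. A variance identity, applied to factors of this
word at every dyadic scale, then gives a spectral gap for an explicit average
matrix. A separate counting argument gives length $O(n(n+\ell)\log n)$
whenever a path of length $\ell$ can be added without creating ambiguity.
Hence every family of nonnegative integer matrices lying strictly below a
strongly connected nonnegative integer family of joint spectral radius at most
one has a zero product of length $O(n^2\log n)$. For bifix codes and for these
families, Rystsov's quadratic mortality conjecture therefore holds up to
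logarithmic factors, and the exponent is optimal. No condition is placed on
the cycles of the graph, and both constructions run in polynomial time.
\end{abstract}

\section{Introduction}
A word \emph{kills} an automaton if it labels no path. For example, suppose
that $a$ exchanges two states and that $b$ labels just one transition, a loop
at the second state. Then $ba$ labels a path and $bab$ does not. An automaton
with a killing word is \emph{mortal}.

For unambiguous automata, killing words are the uncompletable words of regular
codes. Rystsov conjectured that a mortal unambiguous automaton with $n$ states
has one of length $O(n^2)$; see \cite[Conjecture~2]{rystsov-rank} and
\cite[Section~2.2]{kiefer-ryzhikov}. Chandelkar and
Chadha~\cite{chandelkar-chadha} proved this when each strongly connected
component has a \emph{cycle hub}, a state lying on all its cycles. That is the
case of finite codes. We give two bounds that allow arbitrary cycles, and so
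apply to infinite codes.

An automaton has a state set $Q$ of size $n$, a finite alphabet $\Sigma$, and
a transition matrix $M_a\in\N^{Q\times Q}$ for each $a\in\Sigma$. Put
$M_{a_1\cdots a_t}=M_{a_1}\cdots M_{a_t}$ and $M_\eps=I$, so that $w$ is a
killing word exactly when $M_w=0$. The automaton is \emph{unambiguous} if
every $M_w$ is a zero-one matrix. Distinct states $p,q$ are \emph{mergeable}
if some word labels paths from both to a common state. They are
\emph{coreachable} if some word labels paths from a common state to both.
In asymptotic bounds we assume $n\ge2$.

A pair of words $(y_1,y_2)$ \emph{isolates} a state $s$ if
\begin{enumerate}[label=(I\arabic*),itemsep=2pt,topsep=3pt]
\item some path labelled $y_1$ ends at $s$, and none ends at a state
mergeable with $s$;
\item some path labelled $y_2$ starts at $s$, and none starts at a state
coreachable with $s$.
\end{enumerate}
Its \emph{length} is $|y_1y_2|$. In a strongly connected unambiguous
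automaton, every state has an isolating pair (Lemma~\ref{lem:isolate}).

\begin{theorem}\label{thm:isolated}
Let $\mathcal A$ be a mortal strongly connected unambiguous automaton with $n$
states. If some state has an isolating pair of length $\tau$, then
$\mathcal A$ has a killing word of length
\begin{equation}\label{eq:main}
O\bigl(n(n+\tau)\log^3n\bigr).
\end{equation}
In particular, if the first returns to some state form a bifix code, there is
a killing word of length $O(n^2\log^3n)$.
\end{theorem}

Here a code is \emph{bifix} if no codeword is a proper prefix or a proper
suffix of another. The automaton need not be deterministic in either
direction. All implied constants are absolute.

The second bound concerns automata that can be enlarged. An \emph{ear} of
length $\ell\ge1$ is a labelled path of $\ell$ new transitions and $\ell-1$
new internal states, whose endpoints, possibly equal, lie in $Q$. It is
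\emph{admissible} if the enlarged automaton is unambiguous.

\begin{theorem}\label{thm:ear}
A strongly connected automaton with $n$ states and an admissible ear of length
$\ell$ has a killing word of length less than
\begin{equation}\label{eq:ear}
2n(n+\ell-1)\bigl(\lceil2\log_2n\rceil+3\bigr).
\end{equation}
\end{theorem}

Section~\ref{sec:algorithm} finds both words in polynomial time. The bounds
also pass to matrices. We view a family $(M_a)_{a\in\Sigma}$ over $\N$ as an
automaton with $M_a(p,q)$ transitions labelled $a$ from $p$ to $q$.

\begin{theorem}\label{thm:mortality}
Let $(M_a)_{a\in\Sigma}$ be a nonempty finite family of nonnegative integer
$n\times n$ matrices with joint spectral radius at most one.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt,topsep=3pt]
\item Suppose some product is zero, and each strongly connected component
containing a cycle has an isolating pair or an admissible ear of length at
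most $\ell$. Then some product of length $O(n(n+\ell)\log^3n)$ is zero.
\item Suppose $M_a\le M'_a$ entrywise for all $a$, where $(M'_a)$ is a
different nonnegative integer family that is strongly connected and has joint
spectral radius at most one. Then some product of the $M_a$ of length
$O(n^2\log n)$ is zero.
\end{enumerate}
Length $\Omega(n^2)$ can be necessary in \textup{(b)}, and in \textup{(a)}
with $\ell=0$.
\end{theorem}

These results do not settle Rystsov's conjecture. They give it up to
logarithmic factors for automata with an isolating pair or an admissible ear
of nearly linear length. We do not prove a near-quadratic bound for the
remaining automata, and we do not recover the cycle-hub theorem.

The proofs avoid killing the states one after another. Instead we construct a
distribution on words whose average matrix has spectral radius about $1-1/n$,
up to a logarithm in the gap. An ear gives such a distribution directly. For
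an isolated state, we first build a word in which the paths through many
marked positions must die out. Those paths might be rare in a random product,
so their death alone gives no gap. The main step is to follow each marked
position forwards and backwards at once. A change of weight in either
direction contributes to the gap for as long as the weight in the other
direction remains large.

\paragraph{Related work.}
Carpi~\cite{carpi} bounded the length of minimum-rank words in unambiguous
automata without killing words. Kiefer and Mascle~\cite{kiefer-mascle} gave
the first polynomial bound for killing words, of order $n^5$. Conditions (I1)
and (I2) come from this line of work, and are close to the relatively maximal
rows of Boccuto and Carpi~\cite{boccuto-carpi}. Kiefer and Mascle combine up
to $n$ words of this kind and use the resulting word up to $n$ times.
Theorem~\ref{thm:isolated} needs such a word for one state only.

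Chandelkar and Chadha~\cite{chandelkar-chadha} obtain $4k^2-3k$ for finite
codes with maximum word length $k$, and $4n^2-3n$ under the cycle-hub
condition. They average over the rotations of a single cycle, which is not
available here. We follow them in using conditional expectation for the
algorithm and in treating the components in topological order.

Several other ingredients are known. Lemma~\ref{lem:miss} is the usual
dimension argument, as in \cite{kari} and \cite[Lemma~16]{kiefer-mascle}.
Perron vectors were used as weights on automata by Friedman~\cite{friedman}
and, for unambiguous automata, by Kiefer and Ryzhikov~\cite{kiefer-ryzhikov}.
Lemma~\ref{lem:variance} is the Dirichlet-form identity for a quasi-stationary
distribution in the sense of Darroch and Seneta~\cite{darroch-seneta}.
Theorem~\ref{thm:ear} is a quantitative form of Sch\"utzenberger's theorem
that a complete regular code is maximal~\cite[Theorem~2.5.16]{codes-automata}.

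Sections~\ref{sec:isolated} and~\ref{sec:ear} prove
Theorems~\ref{thm:isolated} and~\ref{thm:ear}, and
Section~\ref{sec:algorithm} makes them algorithmic. The matrix statements are
proved in Section~\ref{sec:mortality} and the lower bounds in
Section~\ref{sec:lower}.

\section{The bound for an isolated state}\label{sec:isolated}
We construct a word with marked positions, define a distribution on its
factors and some connecting words, and bound the spectral radius of the
average matrix. Until Subsection~\ref{sec:cost}, the automaton satisfies the
hypotheses of Theorem~\ref{thm:isolated}, and $(y_1,y_2)$ is a pair of length
$\tau$ isolating $s$.

\subsection{Rows and columns}
Let $e_p$ be the unit column vector at $p$. A \emph{row} is a nonzero vector
$e_p^\T M_w$, and a \emph{column} is a nonzero vector $M_we_p$. These are
zero-one vectors, so there are finitely many. If $\rho$ is a row and $\kappa$
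a column, then $\rho\kappa$ is an entry of a product and lies in $\{0,1\}$.
Put
\[
y=y_1y_2,\qquad c=M_{y_1}e_s,\qquad r=e_s^\T M_{y_2}.
\]
By (I1) and (I2), $c$ is a column and $r$ is a row.

\begin{lemma}[Resetting]\label{lem:reset}
If $\rho$ is a row with $\rho c=1$, then $\rho M_y=r$. If $\kappa$ is a column
with $r\kappa=1$, then $M_y\kappa=c$.
\end{lemma}
\begin{proof}
The support of the row $\rho M_{y_1}$ contains $s$. Every other state in this
support is coreachable with $s$, so by (I2) it starts no path labelled $y_2$.
Thus $\rho M_{y_1}M_{y_2}=r$. Likewise, the support of the column
$M_{y_2}\kappa$ consists of $s$ and states mergeable with $s$, and (I1) gives
$M_{y_1}M_{y_2}\kappa=c$.
\end{proof}

Call a vector $v\in\{0,1\}^{1\times Q}$ \emph{independent} if no two states in
its support are mergeable. Equivalently, $vM_w$ is a zero-one vector for every
$w$. Every row is independent, and if $v$ is independent then so is $vM_w$.

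\begin{lemma}[Adding a row]\label{lem:miss}
Let $v$ be independent. There is a word $x$ with $|x|\le n$ and $vM_xc=0$.
For every such word, $vM_{xy}+r$ is independent.
\end{lemma}
\begin{proof}
Each number $vM_xc$ is zero or one. Let $V_j\subseteq\R^{n+1}$ be spanned by
the vectors $(vM_x,1)$ with $|x|\le j$. If $V_j=V_{j+1}$, all later spaces
are equal to $V_j$. Since $\dim V_0=1$, the space $V_n$ contains $(vM_x,1)$
for every word $x$. If $vM_xc=1$ whenever $|x|\le n$, the linear form
$(z,t)\mapsto zc-t$ vanishes on $V_n$. Then $vM_xc=1$ for all $x$, which
fails for a killing word.

Now suppose $vM_xc=0$. The independent vector $vM_{xy_1}$ vanishes at $s$,
and by (I1) it vanishes at all states mergeable with $s$. Hence
$vM_{xy_1}+e_s^\T$ is independent. Multiply it by $M_{y_2}$.
\end{proof}

\subsection{A word with marked positions}\label{sec:marks}
Let $N=2^H$ be the power of two with $16n\le N<32n$. Starting from $v_1=r$,
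Lemma~\ref{lem:miss} gives words $x_j$ of length at most $n$ and independent
vectors $v_j$ with
\begin{equation}\label{eq:sequence}
v_{j-1}M_{x_j}c=0,\qquad v_j=v_{j-1}M_{x_jy}+r\qquad(2\le j\le4N).
\end{equation}
Think of the word $yx_2y\cdots x_{4N}y$ as marked by the state $s$ between the
two parts of each copy of $y$. For $1\le a\le i\le b\le4N$, define
\[
w_{a,b}=y\,(x_{a+1}y)\cdots(x_by),\qquad
c_{a,i}=M_{(yx_{a+1})\cdots(yx_i)}\,c,\qquad
r_{i,b}=r\,M_{(x_{i+1}y)\cdots(x_by)}.
\]
Thus $w_{a,a}=y$, $c_{i,i}=c$, and $r_{i,i}=r$. We call $w_{a,b}$ a
\emph{window}. The vectors $c_{a,i}$ and $r_{i,b}$ record the starting and
ending states of the paths across this window that use the $i$th mark.

\begin{lemma}[Separated marks]\label{lem:marks}
For indices between $1$ and $4N$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt,topsep=3pt]
\item For each $b$, at most $n$ indices $i\le b$ have $r_{i,b}\ne0$.
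\item For each $a$ and each row $\rho$, at most one $i\ge a$ has
$\rho c_{a,i}=1$. For this index, $\rho M_{w_{a,b}}=r_{i,b}$ for all $b\ge i$.
\item For each $b$ and each column $\kappa$, at most one $i\le b$ has
$r_{i,b}\kappa=1$. For this index, $M_{w_{a,b}}\kappa=c_{a,i}$ for all
$a\le i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Induction gives $v_b=\sum_{i\le b}r_{i,b}$. Since $v_b$ is a zero-one vector,
the summands have disjoint supports, proving (i). By nonnegativity,
\eqref{eq:sequence} also gives
\begin{equation}\label{eq:avoid}
r_{i,j-1}M_{x_j}c=0\qquad(i<j).
\end{equation}

Suppose $\rho c_{a,i}=1$. Lemma~\ref{lem:reset}, applied at the $i$th copy of
$y$, gives $\rho M_{w_{a,i}}=r$. Hence $\rho M_{w_{a,b}}=r_{i,b}$ for
$b\ge i$. For $j>i$ we obtain $\rho c_{a,j}=r_{i,j-1}M_{x_j}c=0$. This proves
(ii).

Suppose $r_{j,b}\kappa=1$. The same lemma gives $M_{w_{j,b}}\kappa=c$, and
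hence $M_{w_{a,b}}\kappa=c_{a,j}$ for $a\le j$. For $i<j$ we obtain
$r_{i,b}\kappa=r_{i,j-1}M_{x_j}M_{w_{j,b}}\kappa=0$ from~\eqref{eq:avoid}.
This proves (iii).
\end{proof}

\subsection{Averaging over blocks}\label{sec:blocks}
For each state $p$, choose a word $u_p$ labelling a path from $p$ into the
support of $c$, and a word $u'_p$ labelling a path from the support of $r$ to
$p$. Strong connectivity allows both to have length less than $n$. For each
\emph{scale} $m\in\{1,2,4,\ldots,N/2\}$, put
\[
\Omega_m=\{(a,b):1\le a\le2N,\ 0\le b-a<4m\}.
\]
There are $H$ scales. We have $|\Omega_m|=8Nm$, and $b<4N$ on $\Omega_m$.

A random \emph{block} is drawn according to the following table.
Probabilities are added when a word occurs more than once.
\begin{center}
\begin{tabular}{lll}
\toprule
Block & Probability of each & Total probability\\
\midrule
$u_p,\ u_py,\ u'_p,\ yu'_p$ for $p\in Q$ & $1/(8n)$ & $1/2$\\
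$w_{a,b}$ for $(a,b)\in\Omega_m$ & $1/(32Nm^2)$ & $1/(4m)$ for each scale $m$\\
\bottomrule
\end{tabular}
\end{center}
These probabilities sum to less than one, and the empty word receives the
remainder. A window from $\Omega_m$ has length at most $4m(n+\tau)$. Writing
$\E$ for expectation over a random block $w$, we therefore have
\begin{equation}\label{eq:mean-length}
\E|w|\le(H+1)(n+\tau).
\end{equation}

Let $A=\E M_w$, and let $\lambda$ be its spectral radius. The word $u_pyu'_q$
labels a path from $p$ to $q$, so $A^2$ is positive. All powers of $A$ have
entries at most one, so $0<\lambda\le1$. The Perron--Frobenius theorem gives
positive vectors $\alpha,\beta$, unique after the normalization below, with
\[
\alpha A=\lambda\alpha,\qquad A\beta=\lambda\beta,\qquad
\alpha c=1,\qquad r\beta=1.
\]
We call $\rho\beta$ the \emph{weight} of a row $\rho$, and $\alpha\kappa$ the
weight of a column $\kappa$.

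\begin{lemma}[Weight bounds]\label{lem:weights}
Every state $p$ satisfies $1/(8n)\le\beta_p\le8n$. If $\lambda\ge1-1/(16n)$,
then every row and every column has weight at most $2$.
\end{lemma}
\begin{proof}
Let $\rho$ be a row with $p$ in its support. Then $\rho M_{u_p}c=1$, so
$\rho M_{u_py}=r$ by Lemma~\ref{lem:reset}. Thus a random block sends any
given row to $r$ with probability at least $1/(8n)$. For $\rho=e_p^\T$ this
gives $\beta_p\ge\lambda\beta_p\ge1/(8n)$. The block $u'_p$ gives
$1\ge\lambda=rA\beta\ge\beta_p/(8n)$.

Choose a row $\rho$ of maximum weight $B$. Each $\rho M_w$ is a row or zero, so
\[
\lambda B=\E[\rho M_w\beta]\le\frac1{8n}+\Bigl(1-\frac1{8n}\Bigr)B.
\]
If $\lambda\ge1-1/(16n)$, this forces $B\le2$. The block $yu'_p$ sends every
column with $p$ in its support to $c$, so the same calculation applies to
columns.
\end{proof}

\subsection{A variance identity}\label{sec:variance}
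Random blocks act on the finite set of rows through the substochastic matrix
\[
P(\rho,\rho')=\Pr[\rho M_w=\rho'].
\]
Being nonnegative, $P$ has a probability vector $\nu$ as a left eigenvector,
say with eigenvalue $\lambda'$. The vector $\sum_\rho\nu(\rho)\rho$ is then a
nonzero nonnegative left eigenvector of $A$ with eigenvalue $\lambda'$. Since
$A$ is irreducible, $\lambda'=\lambda$, and for some $\theta>0$,
\begin{equation}\label{eq:stationary}
\nu P=\lambda\nu,\qquad \sum_\rho\nu(\rho)\rho=\theta\alpha.
\end{equation}
The blocks $u_p$ show that $\rho Ac\ge1/(8n)$ for every row. Consequently,
\begin{equation}\label{eq:theta}
\theta\ge\lambda\theta=\sum_\rho\nu(\rho)\,\rho Ac\ge\frac1{8n}.
\end{equation}
The action $\kappa\mapsto M_w\kappa$ on columns likewise has a probability
eigenvector $\nu'$ with eigenvalue $\lambda$. It satisfies
$\sum_\kappa\nu'(\kappa)\kappa=\theta'\beta$, and the blocks $u'_p$ give
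$\theta'\ge1/(8n)$.

Define the row and column \emph{energies} of a word by
\[
\En(w)=\sum_\rho\nu(\rho)(\rho M_w\beta-\rho\beta)^2,\qquad
\En'(w)=\sum_\kappa\nu'(\kappa)(\alpha M_w\kappa-\alpha\kappa)^2.
\]
The next lemma says that every change of weight, up or down, contributes to
the gap $1-\lambda$.

\begin{lemma}[Variance]\label{lem:variance}
If $\lambda\ge1-1/(16n)$, then $\E\,\En(w)\le4(1-\lambda)$ and
$\E\,\En'(w)\le4(1-\lambda)$.
\end{lemma}
\begin{proof}
Put $S=\sum_\rho\nu(\rho)(\rho\beta)^2$. The identities $\nu P=\lambda\nu$ and
$A\beta=\lambda\beta$ give, respectively,
\[
\E\sum_\rho\nu(\rho)(\rho M_w\beta)^2=\lambda S,\qquad
\E\sum_\rho\nu(\rho)(\rho M_w\beta)(\rho\beta)=\lambda S.
\]
Hence $\E\,\En(w)=\lambda S-2\lambda S+S=(1-\lambda)S$, and $S\le4$ by
Lemma~\ref{lem:weights}. For columns use $\nu'$ and $\alpha$.
\end{proof}

Write
\[
f(i,b)=r_{i,b}\beta,\qquad g(a,i)=\alpha c_{a,i}
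\]
for the forward and backward weights of the $i$th mark. Because the marks are
separated, their contributions to the energy add.

\begin{lemma}[Energy of windows]\label{lem:windows}
For $1\le a'\le a\le b\le b'\le4N$,
\begin{align}
\sum_{i=a}^bg(a,i)\bigl(f(i,b')-f(i,b)\bigr)^2
&\le16n\bigl(\En(w_{a,b})+\En(w_{a,b'})\bigr),\label{eq:row-energy}\\
\sum_{i=a}^bf(i,b)\bigl(g(a',i)-g(a,i)\bigr)^2
&\le16n\bigl(\En'(w_{a,b})+\En'(w_{a',b})\bigr).\label{eq:column-energy}
\end{align}
\end{lemma}
\begin{proof}
Draw $\rho$ from $\nu$. By~\eqref{eq:stationary}, the event $\rho c_{a,i}=1$
has probability $\theta g(a,i)$. By Lemma~\ref{lem:marks}(ii), these events are
disjoint, and on the $i$th event the two windows send $\rho$ to $r_{i,b}$ and
$r_{i,b'}$. Therefore
\begin{align*}
\theta\sum_{i=a}^bg(a,i)\bigl(f(i,b')-f(i,b)\bigr)^2
&\le\sum_\rho\nu(\rho)\bigl(\rho M_{w_{a,b'}}\beta-\rho M_{w_{a,b}}\beta\bigr)^2\\
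&\le2\En(w_{a,b})+2\En(w_{a,b'}).
\end{align*}
Now~\eqref{eq:theta} gives~\eqref{eq:row-energy}. For~\eqref{eq:column-energy},
draw $\kappa$ from $\nu'$. The events $r_{i,b}\kappa=1$ have probabilities
$\theta'f(i,b)$, and Lemma~\ref{lem:marks}(iii) applies in the same way.
\end{proof}

\subsection{The spectral gap}\label{sec:gap}
Both weights of a mark start at one. By Lemma~\ref{lem:marks}(i), the forward
weight of most marks vanishes within $N$ steps. We divide this loss among the
scales.

\begin{proposition}\label{prop:gap}
The average matrix satisfies $1-\lambda\ge1/(2^{16}Hn)$.
\end{proposition}
\begin{proof}
We may assume $\lambda\ge1-1/(16n)$, since otherwise the claim holds. Then
$0\le f,g\le2$ by Lemma~\ref{lem:weights}. For $N<i\le2N$ and $1\le m\le N$,
put
\[
F_m(i)=\frac1m\sum_{d=0}^{m-1}f(i,i+d),\qquad
G_m(i)=\frac1m\sum_{d=0}^{m-1}g(i-d,i).
\]
Angle brackets will denote the average over these $N$ values of $i$.

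We have $F_1=G_1=1$. The terms $f(i,b)$ occurring in $\langle F_N\rangle$ have
$N<b<3N$, and for each $b$ at most $n$ of them are nonzero. Thus
$\langle F_N\rangle\le(2N\cdot n\cdot2)/N^2\le1/4$. Since $G_N\le2$,
\begin{equation}\label{eq:loss}
\langle F_1G_1\rangle-\langle F_NG_N\rangle\ge\tfrac12.
\end{equation}

For each scale $m$, define
\[
X_m=\bigl\langle G_{2m}(F_{2m}-F_m)^2\bigr\rangle,\qquad
Y_m=\bigl\langle F_{2m}(G_{2m}-G_m)^2\bigr\rangle.
\]
We claim that
\begin{equation}\label{eq:scales}
\sum_mX_m\le512n(1-\lambda),\qquad \sum_mY_m\le512n(1-\lambda).
\end{equation}
Indeed,
\[
F_{2m}(i)-F_m(i)=\frac1{2m}\sum_{b=i}^{i+m-1}\bigl(f(i,b+m)-f(i,b)\bigr),
\]
so the Cauchy--Schwarz inequality gives
\[
X_m\le\frac1{8Nm^2}\sum_{i=N+1}^{2N}\ \sum_{a=i-2m+1}^{i}\ \sum_{b=i}^{i+m-1}
g(a,i)\bigl(f(i,b+m)-f(i,b)\bigr)^2.
\]
In each term, $a\le i\le b$, and both $(a,b)$ and $(a,b+m)$ belong to
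$\Omega_m$. Fix $(a,b)$, sum over $i$, and apply~\eqref{eq:row-energy}. Each
member of $\Omega_m$ is used at most twice, so
\[
X_m\le\frac{32n}{8Nm^2}\sum_{(a,b)\in\Omega_m}\En(w_{a,b})
=128n\sum_{(a,b)\in\Omega_m}\frac{\En(w_{a,b})}{32Nm^2}.
\]
The last sum is the contribution of scale $m$ to $\E\,\En(w)$. Summing over
scales and using Lemma~\ref{lem:variance} proves the first inequality
in~\eqref{eq:scales}. Similarly,
\[
Y_m\le\frac1{8Nm^2}\sum_{i=N+1}^{2N}\ \sum_{a=i-m+1}^{i}\ \sum_{b=i}^{i+2m-1}
f(i,b)\bigl(g(a-m,i)-g(a,i)\bigr)^2.
\]
Here $(a,b)$ and $(a-m,b)$ belong to $\Omega_m$, because $2m\le N$. The second
inequality follows from~\eqref{eq:column-energy}.

Finally, $F_m\le2F_{2m}$ by nonnegativity, and therefore
\[
F_mG_m-F_{2m}G_{2m}=G_{2m}(F_m-F_{2m})+F_m(G_m-G_{2m})
\le G_{2m}|F_{2m}-F_m|+2F_{2m}|G_{2m}-G_m|.
\]
Since $F_{2m},G_{2m}\le2$, Cauchy--Schwarz bounds the average of the right side
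by $\sqrt{2X_m}+2\sqrt{2Y_m}$. The left sides telescope over the $H$ scales.
Equations~\eqref{eq:loss} and~\eqref{eq:scales} now give
\[
\frac12\le\sum_m\bigl(\sqrt{2X_m}+2\sqrt{2Y_m}\bigr)
\le3\sqrt{2H\cdot512n(1-\lambda)}=96\sqrt{Hn(1-\lambda)}.
\]
The proposition follows because $192^2<2^{16}$.
\end{proof}

\subsection{The length bound}\label{sec:length}
Write $\mass(M)=\one^\T M\one$ for the sum of the entries of $M$. The next
lemma applies to any automaton.

\begin{lemma}[From averages to zero products]\label{lem:zero}
Consider a finitely supported distribution on words with average matrix $A$
and mean length at most $L$, where $L>0$. If $\mass(A^t)\le1/4$, some
concatenation of $t$ words from its support is a killing word of length less
than $2tL$.
\end{lemma}
\begin{proof}
Concatenate $t$ independent samples to form $w$. The quantity
\begin{equation}\label{eq:potential}
\Phi(w)=\mass(M_w)+\frac{|w|}{2tL}
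\end{equation}
has expectation at most $3/4$, so some outcome has $\Phi(w)<1$. For this
outcome $|w|<2tL$, and the nonnegative integer $\mass(M_w)$ is zero.
\end{proof}

\begin{proof}[Proof of the bound~\eqref{eq:main}]
Lemma~\ref{lem:weights} gives $\one\le8n\beta$ and $\one^\T\beta\le8n^2$. Hence
\[
\mass(A^t)\le8n\,\one^\T A^t\beta\le64n^3\lambda^t.
\]
By Proposition~\ref{prop:gap}, this is at most $1/4$ for
$t=\lceil2^{16}Hn\ln(256n^3)\rceil$. Lemma~\ref{lem:zero}
and~\eqref{eq:mean-length} give a killing word of length less than
$2t(H+1)(n+\tau)$. Since $H<\log_2n+5$, this is $O(n(n+\tau)\log^3n)$.
\end{proof}

\subsection{The cost of isolating a state}\label{sec:cost}
In a strongly connected unambiguous automaton, let $X$ be the set of labels of
first-return paths at $s$. The words of $X^*$ are the labels of closed paths
at $s$, and unambiguity makes $X$ a code. Every path is part of a closed path
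at $s$, so the killing words are those that are not factors of words in $X^*$.
The following standard observation completes Theorem~\ref{thm:isolated}.

\begin{lemma}[Bifix codes]\label{lem:bifix}
If $X$ is bifix, then $(\eps,\eps)$ isolates $s$.
\end{lemma}
\begin{proof}
Suppose $p$ is coreachable with $s$. By strong connectivity, some word $u$
labels paths from $s$ to both $s$ and $p$, and some word $z$ labels a path from
$p$ to $s$. Then $u,uz\in X^*$. Since no codeword is a proper prefix of
another, $z\in X^*$. Thus $uz$ labels two closed paths at $s$, one visiting $s$
after $u$ and the other visiting $p$. This contradicts unambiguity. Reversing
all paths and using the suffix condition shows that no state is mergeable
with~$s$.
\end{proof}

For general automata we recall the extension argument
of~\cite{carpi,kiefer-mascle}. Let $K$ be the largest support size of a row or
column. Let $\Delta\ge0$ be least such that every mergeable pair and every
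coreachable pair has a witnessing word of length at most $\Delta$.

\begin{lemma}\label{lem:isolate}
In a strongly connected unambiguous automaton, every state has an isolating
pair of length at most $2(K-1)(n+\Delta)$.
\end{lemma}
\begin{proof}
Fix $s$ and begin with $y_1=\eps$. Suppose a path labelled $y_1$ ends at a
state $p$ mergeable with $s$. Merging these states and returning to $s$ gives a
word $z$, of length at most $n+\Delta$, labelling paths from both $s$ and $p$
to $s$. Then $M_{y_1z}e_s\ge M_{y_1}e_s+M_{y_1}e_p$. The left side is a
zero-one vector, so replacing $y_1$ by $y_1z$ enlarges the support of
$M_{y_1}e_s$. After at most $K-1$ replacements, (I1) holds. Applying this
procedure to the reversed automaton gives $y_2$.
\end{proof}

\begin{corollary}\label{cor:degree}
Every mortal strongly connected unambiguous automaton has a killing word of
length $O(Kn(n+\Delta)\log^3n)$. If each state is mergeable with at most $D$
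states and coreachable with at most $D$ states, where $D\ge1$, there is one of
length $O(D^2n^2\log^3n)$.
\end{corollary}
\begin{proof}
The first bound combines Lemma~\ref{lem:isolate} with~\eqref{eq:main}. States
in a common row are coreachable and states in a common column are mergeable,
so $K\le D+1$. The two paths of a shortest witnessing word never repeat a pair
of distinct states, so $\Delta\le nD$.
\end{proof}

\section{The bound for an admissible ear}\label{sec:ear}
An ear lies on a short closed path through every state. These extra closed
paths add an identity matrix to a sum of products, and unambiguity bounds the
powers of the enlarged sum.

\begin{proof}[Proof of Theorem~\ref{thm:ear}]
Let the ear run from $p$ to $p'$ with label $z$. For $q\in Q$, let $u_q$ and
$u'_q$ label shortest paths in the original automaton from $q$ to $p$ and from
$p'$ to $q$. Put $w_q=u_qzu'_q$. When the distances to or from a fixed state
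are sorted, the $j$th is at most $j-1$. Hence
\begin{equation}\label{eq:ear-length}
\frac1n\sum_{q\in Q}|w_q|\le n-1+\ell.
\end{equation}

Let $M'_w$ denote the path matrices of the enlarged automaton, and put
\[
S=\sum_{q\in Q}M_{w_q},\qquad S'=\sum_{q\in Q}M'_{w_q}.
\]
The word $w_q$ labels a closed path at $q$ using the ear, in addition to all
its original paths. The $Q\times Q$ submatrix of $S'$ is therefore at least
$S+I$. Every $M'_w$ is a zero-one matrix, so the entries of $(S')^k$ are at
most $n^k$. By nonnegativity the same holds for $(S+I)^k$. Keeping one term of
the binomial expansion, with $k=t+h$, gives
\[
\binom{t+h}{h}\mass(S^t)\le n^2\,n^{t+h}.
\]
Take $h=\lceil2\log_2n\rceil+3$ and $t=hn$. Since $\binom{t+h}{h}\ge t^h/h!$
and $h!/h^h\le2^{1-h}$,
\[
\mass\bigl((S/n)^t\bigr)\le n^2\,\frac{n^h\,h!}{(hn)^h}
\le n^2\,2^{1-h}\le\frac14.
\]
Apply Lemma~\ref{lem:zero} to the word $w_q$ with $q$ uniform in $Q$. Together
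with~\eqref{eq:ear-length}, it gives~\eqref{eq:ear}.
\end{proof}

\begin{corollary}\label{cor:code}
Let $X$ be the first-return code at a state of a strongly connected
unambiguous automaton with $n$ states. If $z\notin X$ and $X\cup\{z\}$ is a
code, then $X$ has an uncompletable word of length $O(n(n+|z|)\log n)$.
\end{corollary}
\begin{proof}
Attach a closed ear labelled $z$ at that state. Two distinct paths with equal
labels and endpoints would extend to two distinct closed paths there. Their
common label has only one factorization over $X\cup\{z\}$, and each factor
labels only one first-return path, a contradiction. The ear is thus admissible.
\end{proof}

\section{A polynomial-time construction}\label{sec:algorithm}
The sets of rows and columns may be exponentially large, but they appear only
in the analysis. The block distributions themselves have small explicit
supports.

\begin{theorem}\label{thm:algorithm}
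Given a strongly connected unambiguous automaton, a state, and a pair isolating
it, a deterministic polynomial-time algorithm either reports that there is no
killing word or returns one satisfying~\eqref{eq:main}. Given an admissible ear
instead, it returns a killing word satisfying~\eqref{eq:ear}.
\end{theorem}
\begin{proof}
To find $x_j$ in~\eqref{eq:sequence}, build a basis of the vectors
$(v_{j-1}M_x,1)$ by breadth-first search, extending only the words whose
vectors enter the basis. It contains at most $n+1$ vectors, given by words of
length at most $n$. If all of these words have $v_{j-1}M_xc=1$, then so does
every word, and there is no killing word. Otherwise one of them serves as
$x_j$. Mortality was used in Section~\ref{sec:isolated} only to find these
words. If all searches succeed, Proposition~\ref{prop:gap} therefore applies.

The distribution of Subsection~\ref{sec:blocks} has $O(n^2)$ blocks of
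polynomial length, and its probabilities have common denominator $32nN^3$.
The distribution of Section~\ref{sec:ear} has $n$ equally likely blocks,
obtained by shortest-path searches. In either case compute the average matrix
$A$, the mean block length $\bar L$, and the vectors $A^j\one$ for $j\le t$,
where $t$ and $L$ are the parameters used in Lemma~\ref{lem:zero}. These
rational numbers have polynomial bit length.

If the first $j$ blocks spell $u$, the conditional expectation
of~\eqref{eq:potential} is
\[
\one^\T M_uA^{t-j}\one+\frac{|u|+(t-j)\bar L}{2tL}.
\]
It is the average of the corresponding values after one more block. Choose a
block minimizing that value, and repeat. The final word has $\Phi(w)\le3/4$,
so it is a killing word of the required length.
\end{proof}

\section{Matrix mortality}\label{sec:mortality}
The passage from components to an arbitrary family
follows~\cite{kiefer-mascle,chandelkar-chadha}.

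\begin{proof}[Upper bounds in Theorem~\ref{thm:mortality}]
Each strongly connected component is unambiguous. Otherwise two equally
labelled paths with the same endpoints, followed by a return path, would give
a product with a diagonal entry at least two. Its powers would grow
exponentially, contrary to the spectral hypothesis.

List the components as $D_1,\ldots,D_k$ so that no transition decreases the
index, and suppose $w_i$ kills $D_i$. Then $w_1\cdots w_k$ kills the whole
automaton. Indeed, a path that begins reading $w_i$ in a component of index at
least $i$ must finish it in one of index greater than $i$, and this is
impossible for $i=k$. A component without a cycle is a single state and is
killed by any letter. It remains to treat the other components.

In case (a), a zero product kills every component, so each is mortal.
Theorem~\ref{thm:isolated} or~\ref{thm:ear} gives
$|w_i|=O(|D_i|(n+\ell)\log^3n)$. Summing over $i$ proves the bound.

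In case (b), the automaton of $(M'_a)$ is unambiguous by the first paragraph.
If $D_i$ contains every state, a transition present in $(M'_a)$ but absent
from $(M_a)$ is an ear of length one. Otherwise take a transition of $(M'_a)$
leaving $D_i$, followed by a shortest path back to $D_i$. This is an ear of
length at most $n$. In both cases the enlarged component is a subautomaton of
an unambiguous automaton, so the ear is admissible. Theorem~\ref{thm:ear} gives
$|w_i|=O(|D_i|\,n\log n)$, and these lengths sum to $O(n^2\log n)$.
\end{proof}

\section{Quadratic lower bounds}\label{sec:lower}
Known examples show that the exponent cannot be lowered in either theorem. The
first goes back to Rystsov~\cite{rystsov-reset}. Take states $1,\ldots,n$. For
$1\le i<n$, the letter $a_i$ exchanges $i$ and $i+1$ and fixes the other
states. The letter $b$ fixes $2,\ldots,n$ and is undefined at $1$.

\begin{proposition}\label{prop:lower}
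This automaton is mortal, strongly connected, and unambiguous. Every state is
isolated by $(\eps,\eps)$, there is an admissible ear of length one, and for
$n\ge3$ there is no cycle hub. Every killing word has length at least
$n(n+1)/2$.
\end{proposition}
\begin{proof}
All words act as partial injections, so the automaton is unambiguous and has
no mergeable or coreachable pairs. The transpositions make it strongly
connected. Moving a surviving path to state $1$ and reading $b$ removes that
path, so repetition gives a killing word. Adding the loop $b$ at $1$ makes
every letter a permutation, and this ear is therefore admissible. The loops at
$2$ and $3$ are disjoint cycles.

For the lower bound, consider the sum of the current states of all surviving
paths. It starts at $n(n+1)/2$ and must end at zero. Each letter decreases it
by at most one.
\end{proof}

The permutation automaton in this proof is a dominating family as in
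Theorem~\ref{thm:mortality}(b), so the last assertion of that theorem follows.
Quadratic length is also needed over two letters. The code
$\{a,b\}^k\setminus\{a^{k-1}b\}$ has an automaton with $2k-1$ states whose
shortest killing word has length $k^2+k-1$~\cite[Proposition~5.1]{chandelkar-chadha}.
This code is bifix, and the one missing transition of that automaton is an
admissible ear.

\end{document}
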